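# Mixed Eulerian polynomials in all Lie types: q-Peterson Schubert calculus and unimodality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Horiguchi computed Postnikov's mixed Φ-Eulerian numbers by Schubert calculus on the Peterson variety. We show that his formulas are the case q = 1 of formulas valid for every Kac–Moody type and every Coxeter element. In finite type, each mixed Φ-Eulerian number is refined to a polynomial in q with nonnegative integer coefficients. These polynomials compute volumes of polytopes and intersection numbers on Deligne–Lusztig varieties. We prove that they are palindromic and unimodal in every finite type.

## 1. Previous results

Let Φ be an irreducible root system of rank $n$ with Weyl group $W$. Postnikov [P] defined the numbers $A_m^\Phi$, for $m_1+\dots+m_n=n$, by
$$\operatorname{Vol}\operatorname{conv}\Big(W\cdot\sum u_i\varpi_i\Big)=\sum_m A_m^\Phi\prod_i\frac{u_i^{m_i}}{m_i!},$$
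where the simple roots span a parallelepiped of volume 1. Horiguchi's main theorem [H, Theorem 1.1] has three parts.

- **(H1)** $A^\Phi_m=\int_{\mathrm{Pet}}\varpi_1^{m_1}\cdots\varpi_n^{m_n}$, an integral over the Peterson variety.
- **(H2)** A Monk rule expands $\varpi_i\prod_{k\in K}\varpi_k$, with coefficients given in a table.
- **(H3)** $\int_{\mathrm{Pet}}\varpi_1\cdots\varpi_n=|W|/\det C_\Phi$, where $C_\Phi$ is the Cartan matrix.

The strongest related results I know are the following.

- **All finite types, no parameter q.** Goldin and Singh [GS] proved a Monk rule by type-independent methods. Gui, Jia, Yu, Zhang and Zhu [G+] expressed its coefficients as ratios of entries of inverse Cartan matrices. They obtained uniform formulas for $A_m^\Phi$ and for all equivariant structure constants. Klyachko [Kl] had earlier given a reduced-word Giambelli formula.
- **Type A, with a parameter q.** Nadeau and Tewari [NT1, NT2] defined the q-Klyachko algebra and the remixed Eulerian numbers. They proved a q-Giambelli formula, positivity, palindromicity and unimodality. R. Liu [L] realized their algebra on a Deligne–Lusztig variety and on a toric orbifold.

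This paper constructs the deformation in every type, including infinite types, and proves unimodality in every finite type. As far as I know, Theorems A and C are new outside type A, apart from their specializations at $q=1$. The circle-equivariant refinement of [GS, G+] is a different one and is not treated here.

## 2. Results

Let $(a_{ij})=(\langle\alpha_i,\alpha_j^\vee\rangle)$ be any generalized Cartan matrix on $I=\{1,\dots,n\}$. The numbering is arbitrary, so $c=s_1\cdots s_n$ is an arbitrary Coxeter element. Put $W(q)=\sum_w q^{\ell(w)}$.

Let $H=\bigoplus_k H_k$, with $H_k=H^{2k}(G/B;\mathbb Q)$, be the cohomology of the flag variety. It has the Schubert basis $\sigma_w$. Write
$$x_i=\sigma_{s_i}=\varpi_i,\qquad x_K=\prod_{k\in K}x_k,\qquad \alpha_i=\sum_j a_{ij}x_j.$$

We use the following standard facts [Ku, Chapter XI]. The divided difference $\partial_i$ sends $\sigma_w$ to $\sigma_{ws_i}$ if $ws_i<w$, and to 0 otherwise. With $s_i=1-\alpha_i\partial_i$, it satisfies
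$$\partial_i(fg)=f\,\partial_i g+(\partial_i f)(s_i g).\tag{1}$$
By Chevalley's formula, $x_i\sigma_w$ is a nonnegative integer combination of Schubert classes.

For $K=\{k_1<\dots<k_r\}$ put $\partial_K=\partial_{k_1}\cdots\partial_{k_r}$. For a degree-preserving operator $T$ put $\operatorname{Tr}T=\sum_k q^k\operatorname{tr}(T|H_k)$. Identifying a class with multiplication by it, define
$$\int_K f=\operatorname{Tr}(\partial_K\circ f)\qquad(f\in H_{|K|}).$$
Extend this by zero to other degrees, and write $\int=\int_I$. Explicitly,
$$\int f=\sum_{u:\ \ell(uc)=\ell(u)+n}q^{\ell(u)}\cdot\big(\text{coefficient of }\sigma_{uc}\text{ in }f\sigma_u\big).\tag{2}$$
Set
$$A_m(q)=\int x_1^{m_1}\cdots x_n^{m_n}.$$

Let $\mathcal K$ be the quotient of $H\otimes\mathbb Q((q))$ by the ideal of all $f$ such that $\int fg=0$ for every $g$. Define a matrix $C$ by
$$C_{ii}=1+q,\qquad C_{ij}=a_{ij}\ \ (j<i),\qquad C_{ij}=q\,a_{ij}\ \ (j>i).$$
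Let $C_K$ be its principal submatrices and $\chi_K=\det C_K$. These are nonzero, since $\chi_K(0)=1$. Put $\gamma_i=\sum_jC_{ij}x_j$.

**Theorem A (all Kac–Moody types).**

1. $A_m(q)$ is a power series with nonnegative integer coefficients. It is computed by
$$\int x_{i_1}\cdots x_{i_n}=W(q)\sum_\pi\prod_{k=1}^n\big(C_{K_k}^{-1}\big)_{i_k\pi_k}.\tag{3}$$
Here $K_k=\{\pi_1,\dots,\pi_k\}$, and $\pi$ runs over the permutations of $I$ with $i_k\in K_k$ for all $k$.

2. $\mathcal K=\mathbb Q((q))[x_1,\dots,x_n]/(x_1\gamma_1,\dots,x_n\gamma_n)$, and the $x_K$ form a basis. For $i\in K$,
$$x_ix_K=\sum_{j\notin K}\frac{(C_{K\cup j}^{-1})_{ij}}{(C_{K\cup j}^{-1})_{jj}}\;x_{K\cup j}.$$

3. $\int x_1\cdots x_n=W(q)/\det C$.

4. If $\ell(w)=\ell$, then in $\mathcal K$
$$\sigma_w=\prod_{k=1}^{\ell}\frac{1-q}{1-q^k}\ \sum_{a\in\operatorname{Red}(w)}q^{\operatorname{maj}(a)}x_{a_1}\cdots x_{a_\ell}.$$
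The sum is over reduced words, and $\operatorname{maj}(a)$ is the sum of the positions $p$ with $a_p>a_{p+1}$.

Suppose the Dynkin diagram is a forest. Let $\overline{ij}$ be the vertex set of the path from $i$ to $j$, and let $p_{ij}$ be the product of $-C_{kl}$ over its steps $k\to l$. Cofactor expansion gives
$$(C_K^{-1})_{ij}=p_{ij}\,\chi_{K\setminus\overline{ij}}\big/\chi_K\tag{4}$$
if this path exists and lies in $K$. Otherwise the entry is 0. So the table in (H2) is the value at $q=1$ of the single expression $p_{ij}\chi_{K\setminus\overline{ij}}/\chi_K$.

**Theorem B (geometry, finite type).**

1. For real $q>0$ and $u\in\mathbb R^n_{\ge0}$,
$$W(q)\operatorname{Vol}\{y\in\mathbb R^n_{\geq0}:yC\le u\}=\sum_mA_m(q)\prod_i\frac{u_i^{m_i}}{m_i!}.$$
In particular, $A_m(1)=A_m^\Phi$.

2. Let $q$ be a prime power, and let $Y$ be the closure of the Deligne–Lusztig variety $X(c^{-1})$ of the split group over $\mathbb F_q$. Then $\int f=\int_Yf$ for every $f\in H_n$.

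Thus $\int$ specializes at $q=1$ to the Peterson integral in (H1), and parts 2 and 3 of Theorem A specialize to (H2) and (H3). In type A with the reversed linear numbering, $A_m(q)$ is the remixed Eulerian number of [NT1, NT2].

**Theorem C (unimodality).** In every finite type, $A_m(q)$ is palindromic and unimodal. Up to a power of $q$, it is independent of the Coxeter element.

More precisely, choose integers $\xi_i$ with $\xi_j=\xi_i+1$ whenever $i<j$ are adjacent. Then the coefficients are symmetric about degree $e/2$, where
$$e=|\Phi^+|-n+\sum_i(1-m_i)\xi_i.$$

**Examples.** In type $B_n$, Horiguchi's value $A_{k,0,\dots,0,n-k}=2^kn!/k!$ (for $k<n$) lifts, up to a power of $q$, to
$$\prod_{r=k+1}^n\frac{1-q^r}{1-q}\prod_{r=n-k}^{n-1}(1+q^r).$$
In affine type $A_1$ the expression in (H3) is undefined, whereas $A_{1,1}(q)=(1+q)/(1-q)^3$.

## 3. Proof of Theorem A

If $g\in H_d$ and $T$ has degree $-d$, then $\operatorname{tr}(gT|H_{k+d})=\operatorname{tr}(Tg|H_k)$. Hence
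$$\operatorname{Tr}(gT)=q^d\operatorname{Tr}(Tg).\tag{5}$$
By (1), $x_j$ commutes with $\partial_k$ and $s_k$ for $k\ne j$, and $\partial_jx_j-x_j\partial_j=s_j$ as operators.

**Lemma 1.** If $j\notin K$, then $\int_Kx_jf=0$. If $j\in K$, then $\int_K\gamma_jf=\int_{K\setminus j}f$.

*Proof.* If $j\notin K$, then $x_j$ commutes with $\partial_K$. So (5) gives $\int_Kx_jf=q\int_Kx_jf$, which forces the integral to vanish.

Now let $j\in K$ and put
$$\lambda=x_j+\sum_{k<j}a_{jk}x_k,\qquad \mu=x_j+\sum_{k>j}a_{jk}x_k.$$
Then $\lambda+\mu=\alpha_j$ and $\lambda+q\mu=\gamma_j$. By (1),
$$\partial_j\circ\lambda=\lambda\partial_j+s_j=1-\mu\partial_j.$$
The class $\lambda$ commutes with $\partial_k$ for $k>j$, and $\mu$ commutes with $\partial_k$ for $k<j$. Therefore
$$\partial_K\circ\lambda+\mu\,\partial_K=\partial_{K\setminus j}.$$
Compose on the right with $f$, take traces, and apply (5). ∎

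**Parts 1 and 3.** Positivity follows from (2) and Chevalley's formula. Inverting $C_K$ in Lemma 1 gives
$$\int_Kx_if=\sum_{j\in K}(C_K^{-1})_{ij}\int_{K\setminus j}f\qquad(i\in K).\tag{6}$$
Since $\int_\emptyset1=W(q)$, iteration gives (3).

Take $f=x_{K\setminus i}$ in (6). Only the term $j=i$ survives, and $(C_K^{-1})_{ii}=\chi_{K\setminus i}/\chi_K$. By induction and Lemma 1,
$$\int_Kx_J=\delta_{JK}\,W(q)/\chi_K.\tag{7}$$
This proves part 3.

**Part 4.** Let $D_J$ be obtained from $\partial_1\cdots\partial_n$ by replacing $\partial_j$ with $s_j$ for each $j\in J$. Iterating (1) gives
$$\partial_I\circ f=\sum_J(\partial_Jf)\,D_J.$$
For $j\notin J$ we have $D_Jx_j-x_jD_J=D_{J\cup j}$. By (5) and induction on $|J|$,
$$\operatorname{Tr}(D_J\circ h)=(1-q)^{|J|}\int x_Jh.$$
Compute $\int fg$ using these two identities and (5). Since $g$ is arbitrary, for $f\in H_\ell$ we obtain
$$f=\sum_Jq^{\ell-|J|}(1-q)^{|J|}\,x_J\,\partial_Jf\quad\text{in }\mathcal K.\tag{8}$$
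The term $J=\emptyset$ is $q^\ell f$. So (8) determines all the $\sigma_w$ recursively from $\sigma_e=1$.

We solve this recursion in the manner of Fomin and Stanley [FS]. For a reduced word $a$ of length $\ell$, let $G_a=\sum q^{b_1+\dots+b_\ell}$. The sum is over integers $b_1\ge\dots\ge b_\ell\ge0$ with $b_p>b_{p+1}$ at each descent $p$ of $a$. Summing over the differences of consecutive $b_p$ gives
$$G_a=q^{\operatorname{maj}(a)}\Big/\prod_{k=1}^\ell(1-q^k).$$
Deleting the zero entries of $b$ and lowering the others by one gives
$$G_a=\sum q^{|a'|}G_{a'},$$
summed over factorizations $a=a'a''$ with $a''$ increasing. Here $|a'|$ is the length of $a'$. Thus the elements $(1-q)^\ell\sum_{a\in\operatorname{Red}(w)}G_ax_{a_1}\cdots x_{a_\ell}$ satisfy the same recursion as the $\sigma_w$, and so equal them.

**Part 2.** By part 4, the $x_i$ generate $\mathcal K$. Lemma 1 gives $x_i\gamma_i=0$.

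These relations imply $x_K\gamma_k=0$ for all $k\in K$. Inverting $C_K$ expresses each $x_ix_K$, for $i\in K$, in terms of the $x_{K\cup j}$ with $j\notin K$. So the squarefree monomials span the presented algebra.

By Lemma 1, $\int_Kf=\int f\prod_{j\notin K}\gamma_j$, so each $\int_K$ descends to $\mathcal K$. By (7), the $x_K$ are linearly independent in $\mathcal K$. This proves the presentation.

Finally, put $J=K\cup j$. By (7), the coefficient of $x_J$ in $x_ix_K$ is $\int_Jx_ix_K\big/\int_Jx_jx_K$. By (6) and (7), this equals $(C_J^{-1})_{ij}/(C_J^{-1})_{jj}$. ∎

## 4. Proof of Theorem B

**Part 1.** For $q>0$, the table in §5.1 shows that every $\chi_K$ is positive. By (4), $C_K^{-1}$ has nonnegative entries.

Let $Q_K=\{y\in\mathbb R^K_{\ge0}:yC_K\le u_K\}$ and $y^*=u_KC_K^{-1}$. Every $y\in Q_K$ satisfies $0\le y\le y^*$, so $Q_K$ is a polytope. It contains $y^*$, which lies on all the hyperplanes $(yC_K)_k=u_k$.

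The face $y_j=0$ is $Q_{K\setminus j}$, because the $j$-th inequality is redundant there. Decomposing $Q_K$ into pyramids with apex $y^*$ gives
$$|K|\operatorname{Vol}Q_K=\sum_{j\in K}y_j^*\operatorname{Vol}Q_{K\setminus j}.$$
By Lemma 1 and (6), the numbers $\frac1{|K|!}\int_K(\sum u_ix_i)^{|K|}$ satisfy the same recursion, with initial value $W(q)$. This proves the formula.

At $q=1$, the map $y\mapsto\sum u_i\varpi_i-\sum y_j\alpha_j$ identifies $Q_I$ with the part of the weight polytope in the dominant chamber. Hence $A_m(1)=A_m^\Phi$.

**Part 2.** This follows from Kim's class formula [Ki], whose proof we recall. Let $Z\subset G/B\times G/B$ be the closure of the set of pairs in relative position $c$. As a correspondence on the Chow ring, $Z$ acts by $\partial_I$ [D]. Thus $[Z]=\sum_u\partial_I\sigma_u\otimes\sigma_u^\vee$, where $\sigma_u^\vee$ is the dual basis.

Let $F$ be the Frobenius map. Then $Y=(F,\mathrm{id})^{-1}Z$, and the graph of $F$ is transverse to every $G$-orbit [DL]. Since $F^*$ acts by $q^k$ in codimension $k$,
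$$[Y]=\sum_uq^{\ell(u)-n}(\partial_I\sigma_u)\,\sigma_u^\vee.$$
Hence $\int_Yf=q^{-n}\operatorname{Tr}(f\partial_I)=\int f$, by (5). ∎

## 5. Proof of Theorem C

### 5.1 Reduction to product formulas

Put $q=t^2$ and
$$[r]=\frac{t^r-t^{-r}}{t-t^{-1}},\qquad \{k\}=t^k+t^{-k},\qquad \langle a\rangle_k=\frac{[ak]}{[k]},\qquad \varphi=\{2\}-1=\frac{[6]}{[2][3]}.$$
Abbreviate $[r]+[s]+\cdots$ to $[r,s,\dots]$.

Let $\mathcal U$ be the set of sums $\sum_{r\ge1}u(r)[r]$ with nonnegative integer *multiplicities* $u(r)$. These are the characters of $SL_2$, so $\mathcal U$ is closed under sums and products. A polynomial in $q$ that lies in $t^e\mathcal U$ is palindromic and unimodal about degree $e/2$. Call an element of $\mathcal U$ *even* if only even $r$ occur in it.

Let $P_K=\prod[d]$, the product over the degrees $d$ of $W_K$. Then $P_K=t^{-|\Phi_K^+|}W_K(q)$. Let $X_K=t^{-|K|}\chi_K$. For a leaf $i$ with neighbour $j$,
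$$X_K=[2]X_{K\setminus i}-a_{ij}a_{ji}X_{K\setminus\{i,j\}}.$$
This gives the following values, which do not depend on the numbering.

| Type | Degrees | $X$ |
|---|---|---|
| $A_n$ | $2,3,\dots,n+1$ | $[n+1]$ |
| $B_n,C_n$ | $2,4,\dots,2n$ | $\{n\}$ |
| $D_n$ | $2,4,\dots,2n-2,\ n$ | $[2]\{n-1\}$ |
| $G_2$ | $2,6$ | $\varphi$ |
| $F_4$ | $2,6,8,12$ | $\{6\}/\{2\}$ |
| $E_6$ | $2,5,6,8,9,12$ | $[3]\{6\}/\{2\}$ |
| $E_7$ | $2,6,8,10,12,14,18$ | $[2]\{9\}/\{3\}$ |
| $E_8$ | $2,8,12,14,18,20,24,30$ | $[2]\{15\}/(\{3\}\{5\})$ |

If the path from $i$ to $j$ has $d$ steps, then $p_{ij}=\nu_{ij}t^{d+\xi_j-\xi_i}$, where $\nu_{ij}$ is a positive integer independent of the numbering. Substituting (4) into (3) and telescoping gives
$$A_m(q)=t^e\sum_\pi\prod_k\nu_{i_k\pi_k}B^{K_k}_{i_k\pi_k},\qquad B^K_{ij}=\frac{P_K\,X_{K\setminus\overline{ij}}}{P_{K\setminus j}\,X_K}.$$
The sum is over those $\pi$ for which $i_k$ and $\pi_k$ lie in the same component of $K_k$ for all $k$. The factor $B^K_{ij}$ depends only on that component, and the sum is independent of the numbering. So it suffices to prove the following.

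**Proposition 2.** For every connected Dynkin diagram $I$ of finite type and all $i,j\in I$, we have $B_{ij}:=B^I_{ij}\in\mathcal U$.

From now on we use Bourbaki's labels. We need three tools.

**(U1)** For a subdiagram $Y$ of $L$, we have $P(L/Y):=P_L/P_Y\in\mathcal U$. This is the hard Lefschetz theorem for partial flag varieties [S].

**(U2)** We have $[r]\{k\}=[r+k]+[r-k]$ and $[-r]=-[r]$. This has two consequences.

- If $F(t)=F(t^{-1})$ has nonnegative integer coefficients and top exponent at most $r$, then $[r]F\in\mathcal U$.
- For $U\in\mathcal U$, we have $U\{k\}\in\mathcal U$ exactly when $u(k+r)\ge u(k-r)$ for $0<r<k$.

**(U3)** For distinct $r,s\ge2$, we have $\varphi[r][s]\in\mathcal U$ and $\varphi[r]^2+[1]\in\mathcal U$.

Indeed, for $r\geq2$ the polynomial $\varphi[r]=[r+2]-[r]+[r-2]$ has nonnegative coefficients and top exponent $r+1$. For $s>r$, apply (U2). For $s=r$, the only negative term comes from $[r]\{r+1\}=[2r+1]-[1]$.

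Consequently, $\varphi UV\in\mathcal U$ whenever $U,V\in\mathcal U$ have no common constituent and neither contains $[1]$.

### 5.2 Classical types

Let $\binom nj_t=[n]!/([j]!\,[n-j]!)$, and put
$$b(n,j)=\binom nj_t\prod_{k=n-j+1}^n\{k\}\quad(0\le j\le n),\qquad d(n,j)=\binom nj_t\prod_{k=n-j}^{n-1}\{k\}\quad(0\le j<n).$$
By (U1) in types A, B and D, all three lie in $\mathcal U$.

**Type $A_n$.** By symmetry assume $i\le j$. Then $B_{ij}=[i]\binom nj_t$.

**Types $B_n$ and $C_n$.**

| Range | $B_{ij}$ |
|---|---|
| $i\le j<n$ | $[i]\,d(n,j)$ |
| $j=n$ | $[i]\,b(n-1,n-1)$ |
| $j<i<n$ | $[n]\{n-i\}\,b(n-1,j-1)$ |
| $j<i=n$ | $[n]\,b(n-1,j-1)$ |

All entries lie in $\mathcal U$, using (U2) for the third.

**Type $D_n$.** By symmetry assume $j\neq n-1$.

| Range | $B_{ij}$ |
|---|---|
| $i\le j\le n-2$ | $[i]\big(b(n-1,j)+[2]\,d(n-1,j-1)\big)$ |
| $j<i\le n-2$ | $[n]\{n-i-1\}\,d(n-1,j-1)$ |
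| $j\le n-2<i$ | $[n]\,d(n-1,j-1)$ |
| $j=n,\ i\le n-2$ | $[i]\,b(n-2,n-2)$ |
| $j=n,\ i=n-1$ | $b(n-2,n-3)$ |
| $j=i=n$ | $[n]\prod_{k=2}^{n-2}\{k\}$ |

In the first row, the definition gives $[i][n]\{n-j-1\}\,d(n-1,j-1)/[j]$. The displayed form follows from
$$[n]\{n-j-1\}=[n-j]\{n-1\}+[2][j].$$
So the first five rows lie in $\mathcal U$.

For the last row put $r=n-2$. Consider the variety of $r$-planes in $\mathbb C^{2r+1}$ that are isotropic for a skew form of rank $2r$. This odd symplectic Grassmannian is smooth and projective [M].

The planes containing the kernel of the form constitute the isotropic Grassmannian $IG(r-1,2r)$. The remaining planes form a rank $r$ vector bundle over $IG(r,2r)$. Both parts are paved by cells, so the Poincaré polynomial is
$$\big(1+q+\dots+q^{r-1}+q^r(1+q)\big)\prod_{k=2}^r(1+q^k).$$
This is $B_{nn}$ up to a power of $t$. By hard Lefschetz, $B_{nn}\in\mathcal U$.

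### 5.3 Types $G_2$ and $F_4$

In type $G_2$, each $B_{ij}$ is $[2][3]$ or $[2]^2[3]$.

In type $F_4$, the formula for $B_{ij}$ is invariant under reversing the diagram, so assume $j\le2$. Put $R=[6][8]/[2]=[12,8,4]$.

- For $j=1$, the values are $R\{3\}$, $R[3]$, $R[2]$ and $R$.
- For $j=2$, they are $R\{2\}[6]$ and $R\{3\}[4]$, each multiplied by $1$ or $[2]$.

All lie in $\mathcal U$ by (U2).

### 5.4 Type $E_n$: reduction

The branch node is 4. Put $L=I\setminus n$, which is $D_5$, $E_6$ or $E_7$, and put $T=I\setminus\overline{ij}$. Write
$$B_{ij}=RV,\qquad R=\frac{P_I}{X_IP_L},\qquad V=\frac{P_LX_T}{P_{I\setminus j}}.$$
The table in §5.1 gives
$$\begin{aligned}
E_6:&\quad R=\varphi[9],\\
E_7:&\quad R=\varphi[14]\{5\}=\varphi[19,9],\\
E_8:&\quad R=\frac{[15][20][24]}{[2][3][5]}=\varphi[48]+[40,34,30,26,22,18,14,8].
\end{aligned}$$
By (U3), $R[k]\in\mathcal U$ for $2\le k\le8$. Since $\varphi[2]=\{3\}$, (U2) gives $RX_{D_5}=R[2]\{4\}\in\mathcal U$. With (U1), we obtain:

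**(∗)** If a subdiagram $T'$ of $I$ is $D_5$ or a nonempty union of type A components, then $R\,X_{T'}\,P(L/Y)\in\mathcal U$ for every subdiagram $Y$ of $L$.

We now reduce to the case where $T$ is connected.

- **$j$ is a leaf.** If $T$ is disconnected, then $X_T=[k]X_{T_0}$ for a full arm $T_0$ not containing $j$. So $B_{ij}=[k]B_{i'j}$, where $i'$ is the end of the third arm.
- **$j$ has valency two.** Write $I\setminus j=M\sqcup A_d$ with $4\in M$. If $i\notin M$, then $X_T=[k]X_M$, which reduces us to $T=M$. If $i\in M$, then $T=A_d\sqcup T'$ and $V=X_{T'}P(L/M\times A_{d-1})$, so (∗) applies. Here $M\times A_{d-1}$ is $L\setminus j$ for $j\ge5$, and is $A_{n-2}\cong L\setminus2$ for $j=3$.
- **$j=4$.** If $i\le4$, then $T=A_{n-4}\sqcup T'$ and $V=X_{T'}P(L/(L\setminus4))$. If $i\geq5$, then $X_T=[2][3][k]$ and $V=[k][n-2]P(L/(L\setminus3))$. In both cases (∗) applies.

We label the remaining cases by $(j;T)$. The cases $(n;A_1)$, $(n;A_2)$, $(n;A_4)$ and $(n;D_5)$ follow from (∗). The expansions below are obtained from (U2), or by multiplying out the displayed products.

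### 5.5 Type $E_6$

By the diagram symmetry, three cases remain. In each, (U3) applies to $\varphi[9]V$.

- $(3;A_4)$: $V=P(D_5/A_3\times A_1)$, which is even.
- $(2;A_5)$: $V=[11,5]$.
- $(2;A_2)$: $V=[8]$.

### 5.6 Type $E_7$

Put $U_0=[14]\langle3\rangle_3\langle3\rangle_4=[28,22,20,16,14,12,8,6]$.

| $(j;T)$ | $B_{ij}$ |
|---|---|
| $(7;E_6)$ | $[14]\{5\}\langle3\rangle_4$ |
| $(6;D_5)$ | $\varphi\cdot[14]\{4\}\langle3\rangle_4\cdot[9]\{5\}=\varphi\,[26,18,18,10,10,2]\,[14,4]$ |
| $(5;A_4)$ | $\varphi^2[10][9]\{4\}[14]\langle4\rangle_3=\varphi\,\big(\varphi[10][13,5]\big)\,[23,17,11,5]$ |
| $(3;A_5)$ | $\varphi\,[19,9]\,P(E_6/A_4\times A_1)$, last factor even |
| $(2;A_6)$ | $\varphi\,[19,9]\,P(E_6/A_5)$, last factor even |
| $(2;A_2)$ | $\varphi\cdot[9]\{4\}\cdot[12]\{5\}\{7\}=\varphi\,[13,5]\,[24,14,10]$ |
| $(2;A_3)$ | $\varphi\cdot[8]\langle3\rangle_3\cdot[12]\{5\}\{7\}=\varphi\,[14,8,2]\,[24,14,10]$ |
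| $(1;A_1)$ | $U_0$ |
| $(1;D_6)$ | $U_0\{5\}$ |
| $(1;A_3)$ | $\varphi[9][14]\{6\}=\varphi\,[9]\,[20,8]$ |
| $(1;A_5)$ | $\varphi[9][14]\langle3\rangle_4=\varphi\,[9]\,[22,14,6]$ |

Every row except $(2;A_3)$ follows directly from (U1)–(U3). In that row, the only negative term is $-[1]$ from $\varphi[14]^2$. It is cancelled by the constituent $[1]$ of $\varphi[8][10]$.

### 5.7 Type $E_8$

By (U3), $R[r]\in\mathcal U$ for $r\ge2$ with $r\ne48$, and $R[48]+[1]\in\mathcal U$. Both $R[46]$ and $R[40]$ contain $[1]$. Hence $RV\in\mathcal U$ whenever $V$ is a sum of terms of the following kinds:
$$[r]\ \ (r\geq2,\ r\ne48),\qquad [48,46],\qquad [48,40],\qquad [2]\{4\}\,[k]\ \ (k\ge1).$$
Call such a $V$ *admissible*. Note that $[2]\{4\}=[6]-[2]$.

**Case $(8;E_7)$.** We have
$$B_{88}=[20]\langle3\rangle_5\langle4\rangle_6\{9\}=[57,47,45,39,37,35,33,29,27,25,23,21,19,15,13,11,3,1].$$

**Case $(8;E_6)$.** We have
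$$B_{78}=[24]\langle3\rangle_5\{6\}\langle5\rangle_4=[40,30,28,20,18]\,\langle5\rangle_4+[24,16].$$
By (U2), this is an even element of $\mathcal U$.

**Case $(7;E_6)$.** Here $B_{87}=U\{5\}\{9\}=U\{14\}+U\{4\}$, where $U=B_{78}\langle7\rangle_2$. We have $U\in\mathcal U$, because (U2) applies to at least one side of the identity $[2r]\langle7\rangle_2=[14]\langle r\rangle_2$.

The multiplicities of $[2],[4],\dots,[26]$ in $U$ are
$$1,3,3,5,4,8,6,10,6,10,7,12,7.$$
By (U2), both $U\{14\}$ and $U\{4\}$ lie in $\mathcal U$.

**Case $(6;D_5)$.** Here $V=V_6:=U_0\{4\}\{5\}\{9\}=U_1\{14\}+U_1\{4\}$, where
$$U_1=U_0\{4\}=[32,26,24,24,20,18,18,16,16,12,12,10,10,8,4,2].$$
By (U2), both $U_1\{14\}$ and $(U_1-[2])\{4\}$ are even elements of $\mathcal U$ whose constituents $[r]$ have $r\le46$. The remaining term is $[2]\{4\}$. So $V_6$ is admissible.

**Case $(5;A_4)$.** Here $V=V_6[5]\{3\}/[2]$. Since $[5]\{3\}=[8]+[2]$, we get $V=V_6+V'$ with
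$$V'=\varphi\cdot[18]\{6\}\{4\}^2\cdot[19,9].$$
By (U2) and (U3), $V'$ is an even element of $\mathcal U$. It contains $[48]$ and $[46]$ once each, so it is admissible.

**Case $(3;A_6)$.** Here
$$V=P(E_7/A_5\times A_1)=\frac{[8][10][12][14][18]}{[2][3][4][5]}.$$
This is even, and it contains $[48]$ once and $[40]$ twice. So it is admissible.

**Cases $(2;A_2)$, $(2;A_4)$, $(2;A_7)$.** Here $V=F[k]$ with $k=3,5,8$ respectively, where
$$F=\{5\}\{7\}\langle3\rangle_4\langle6\rangle_3=\{35\}+[30,22,14]+[2]\{4\}.$$
We have $\{35\}[k]=[35+k]-[35-k]$, and $[35-k]$ occurs in $[30][k]$. So $V-[2]\{4\}[k]$ is a sum of terms $[r]$ with $7\le r\le43$. Hence $V$ is admissible.

**Cases $(1;A_1)$, $(1;A_4)$, $(1;A_6)$, $(1;D_7)$.** Here $B_{i1}=R'X_T$, where
$$R'=\frac{[14][15][18][20][24]}{[2][3][4][5][7]}.$$
The coefficients of $[71],[69],\dots,[1]$ in $R'$ are
$$\begin{gathered}1,-1,1,0,1,0,1,1,1,1,2,1,3,1,3,2,4,2,\\ 3,4,3,4,3,4,3,4,3,3,3,3,1,3,1,2,-1,2.\end{gathered}$$
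Thus $R'-\varphi[69]-\varphi[3]\in\mathcal U$. By (U3), $R'[k]\in\mathcal U$ for $k=2,5,7$.

Finally, the multiplicities of $[2],[4],[6],[8],[10]$ in $R'[2]$ are $1,1,3,4,4$. By (U2), $R'X_{D_7}=R'[2]\{6\}\in\mathcal U$.

This exhausts the cases and proves Proposition 2 and Theorem C. ∎

## References

- [D] M. Demazure, *Désingularisation des variétés de Schubert généralisées*, Ann. Sci. École Norm. Sup. 7 (1974).
- [DL] P. Deligne, G. Lusztig, *Representations of reductive groups over finite fields*, Ann. of Math. 103 (1976).
- [FS] S. Fomin, R. Stanley, *Schubert polynomials and the nilCoxeter algebra*, Adv. Math. 103 (1994).
- [GS] R. Goldin, R. Singh, *Equivariant Chevalley, Giambelli, and Monk formulae for the Peterson variety*, preprint (2021).
- [G+] T. Gui, Y. Jia, X. Yu, Z. Zhang, Y. Zhu, *Structure constants of Peterson Schubert calculus*, arXiv:2508.05457.
- [H] T. Horiguchi, *Mixed Eulerian numbers and Peterson Schubert calculus*, arXiv:2104.14083.
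- [Ki] D. Kim, *Homology class of a Deligne–Lusztig variety and its analogues*, arXiv:1603.09295.
- [Kl] A. Klyachko, *Orbits of a maximal torus on a flag space*, Funct. Anal. Appl. 19 (1985).
- [Ku] S. Kumar, *Kac–Moody Groups, their Flag Varieties and Representation Theory*, Birkhäuser, 2002.
- [L] R. Liu, *Deligne–Lusztig varieties, toric orbifolds, and the q-Klyachko algebra*, arXiv:2603.20924.
- [M] I. A. Mihai, *Odd symplectic flag manifolds*, Transform. Groups 12 (2007).
- [NT1] P. Nadeau, V. Tewari, *A q-deformation of an algebra of Klyachko and Macdonald's reduced word formula*, arXiv:2106.03828.
- [NT2] P. Nadeau, V. Tewari, *Remixed Eulerian numbers*, Forum Math. Sigma (2023), arXiv:2208.04128.
- [P] A. Postnikov, *Permutohedra, associahedra, and beyond*, IMRN 2009, 1026–1106.
- [S] R. Stanley, *Weyl groups, the hard Lefschetz theorem, and the Sperner property*, SIAM J. Algebraic Discrete Methods 1 (1980).
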